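# Enumerating finite connected quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove analogues for connected quandles of the Higman–Sims and Pyber theorems on the number of finite groups. The number of connected quandles of order at most $x$ is $\exp\Theta(\log^4x)$. The number of order $p^n$ is $p^{\frac{9}{256}n^4+O(n^3)}$ for odd $p$ and $2^{\frac{27}{4096}n^4+O(n^3)}$ for $p=2$. We obtain equally precise formulas for latin quandles of every possible order, for Bruck loops of odd order, and for connected quandles with solvable inner group.

## 1. Introduction

A *quandle* is a set $Q$ with an idempotent operation $*$ whose left translations $L_x:y\mapsto x*y$ are automorphisms. It is *connected* if $\operatorname{Inn}Q=\langle L_x:x\in Q\rangle$ is transitive, *latin* if its right translations are bijective, and *involutory* if $L_x^2=1$ for all $x$. We call it *solvable* if $\operatorname{Inn}Q$ is solvable. Let $q(N)$, $q_{\rm sol}(N)$ and $q_{\rm lat}(N)$ count the connected, connected solvable and latin quandles of order $N$ up to isomorphism.

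Problem 5.1 of [Oh] asks for the connected quandles of each order, in analogy with finite groups. They have been classified for order $p$ [ESG], for order $p^2$ [Gr], and for orders below 48 [HSV]; see [Bo] for orders $pq$ and $4p$. Bianco and Bonatto [BB] treated order $p^3$ for $p>3$. As a first step towards order $p^n$, they showed that a latin quandle of that order has displacement group of order at most $p^{(n^2+n-4)/2}$ for $n\ge3$.

For groups, the general answer is asymptotic. Higman and Sims showed that there are $p^{(2/27+o(1))n^3}$ groups of order $p^n$ (see [BNV]), and Pyber [Py] extended the upper bound to all orders. The number of all quandles of order $N$ is $2^{(1/4+o(1))N^2}$ [Bl, AR], but almost all of them have only orbits of size at most two [SF]. To my knowledge, no quasi-polynomial bound for $q(N)$ was known, and neither was the order of magnitude of $\log q(p^n)$.

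**Theorem A.** *There is an absolute constant $C$ such that $q(N)\le 2^{C(\log_2N)^4}$ for all $N$. The exponent 4 is optimal:*
$$\log\sum_{N\le x}q(N)=\Theta(\log^4x).$$

**Theorem B.** *Let $N=\prod p^{n_p}$ and $n=\sum n_p$. Put*
$$c_p=\tfrac9{256}\ \ (p\text{ odd}),\qquad c_2=\tfrac{27}{4096}.$$
*Put $c_p'=c_p$, except that $c_2'=\frac9{512}$ when $3\mid N$. If $N\not\equiv2\pmod4$, then*
$$q_{\rm lat}(N)=N^{O(n^2)}\prod_p p^{c_pn_p^4},\qquad q_{\rm sol}(N)=N^{O(n^2)}\prod_p p^{c'_pn_p^4}.$$
*The upper bounds hold for every $N$. For odd $N$, the first formula also counts involutory latin quandles, and Bruck loops, of order $N$.*

All implied constants in this paper are absolute. It is classical that there are no latin quandles of order $2\bmod4$. Connected quandles of prime power order are solvable [HSV], so we obtain the following.

**Corollary C.** *Uniformly in the prime $p$, we have $q(p^n)=p^{c_pn^4+O(n^3)}$.*

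We also use Stein's theorem [St] that finite latin quandles are solvable. That theorem and Theorem A depend on the classification of finite simple groups. We do not determine the optimal constant in Theorem A; by Theorem B it is at least $9/512$.

As is usual in group enumeration, we add one chief factor at a time and count extensions by cohomology. The sharp constants come from a dichotomy. An extension that creates new central factors in a certain way can be chosen in very few ways, and only such extensions make later cohomology groups large. If the rigid extensions account for $v$ of the $n$ prime factors, each remaining factor carries at most about $\kappa v^3$ parameters, with $\kappa\in\{\frac13,\frac16,\frac1{16}\}$. The maximum of $v^3(n-v)$ is $\frac{27}{256}n^4$.

## 2. Towers

Fix $N=\prod p^{n_p}\ge2$. In Sections 3 and 4 we take $n=\sum n_p$, and in Section 5 we take $n=\lceil\log_2N\rceil$. This section applies to both.

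Let $M=\operatorname{lcm}(1,\dots,N)$. For a connected quandle $Q$ of order dividing $N$, with base point $e$, define a finite version of the adjoint group:
$$G=G(Q)=\langle \hat x\ (x\in Q)\mid \hat x\hat y\hat x^{-1}=\widehat{x*y},\ \hat x^M=1\rangle,\qquad \zeta=\hat e .$$
It acts on $Q$ by $\hat x\mapsto L_x$, and $g\hat xg^{-1}=\widehat{gx}$. Thus the kernel of the action is central, and $\zeta$ is central in the stabilizer $H$ of $e$. The conjugates of $\zeta$ generate $G$, and their number divides $N$.

We have $G/G'\cong C_M$, so $G$ is finite by Schur's theorem. Also $G=G'\langle\zeta\rangle$, so $G'$ is transitive and $H=(H\cap G')\langle\zeta\rangle$.

For a $G$-module $R$ put $a(R)=\dim(\zeta-1)R$. Let $\Bbbk=\overline{\mathbb F}_p$. If $R$ is a nontrivial simple $\mathbb F_pG$-module, then $R\otimes\Bbbk$ is a direct sum of $\dim\operatorname{End}_GR$ distinct Galois-conjugate simple modules, which we call its *constituents*. Their number is at most $a(R)$, since $\zeta$ acts nontrivially on each.

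**One step.** Suppose $|Q|>1$. Choose a normal subgroup $Y\le G'$ of $G$, minimal subject to acting nontrivially on $Q$. The kernel $Y_0$ of its action is central and contains every normal subgroup of $G$ properly contained in $Y$. So $X=Y/Y_0$ is a chief factor.

The $Y$-orbits have a common size $k>1$ and form a connected quotient quandle $\bar Q$. Comparing presentations gives $\bar G:=G(\bar Q)=G/K$, where $K=[Y,G]$. Since $H$ centralizes $\zeta$,
$$|X:C_X(\zeta)|\le k.\tag{1}$$
If $X$ is not central, then $K=Y$. There are three types of step.

* **Type C: $X$ is central.** Then $k=|X|$ is prime and $K$ is central. It is an image of $X\otimes G/G'$, so $|K|$ divides $k$.

* **Type A: $X=S$ is a nontrivial simple $\mathbb F_p\bar G$-module.** We call this a *$p$-step*. Here $k$ is a power of $p$, and $p^{a(S)}\le k$ by (1). The central group $Y'$ is an image of $(S\otimes S)_G$, so it is elementary abelian of rank at most $a(S)$.

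  Put $U=Y/Y'$ and $Z=Y_0/Y'$. Since $[U,G]=U$, multiplication by $p$, which maps $U$ into $Z$, is zero. We get an exact sequence of $\mathbb F_p\bar G$-modules
  $$0\to Z\to U\to S\to0,$$
  with $Z$ trivial. Any element outside $Z$ generates the module $U$. Since $(U^*)^G=0$, the connecting map $Z^*\to H^1(\bar G,S^*)$ is injective.

* **Type N: $X=T^t$ with $T$ nonabelian simple.** Then $Y$ is perfect. The group $Y_0$ is an image of $\operatorname{Mult}(T)^t$ with trivial $G$-action, hence an image of the Schur multiplier $\operatorname{Mult}(T)$.

Put $E=G/(K\cap Y_0)$. In type C this is $\bar G$; otherwise it is an extension of $\bar G$ by $X$. The group $E$ acts on $Q$, and **$Q$ is determined by $E$ together with the images of $\zeta$ and $H$**, through $gH*g'H=g\zeta g^{-1}g'H$.

Iterating gives a tower $Q=Q_r\to\dots\to Q_0=\{e\}$. We write $G_i=G(Q_i)$, and $K_i,X_i,k_i$ for the data of $Q_i\to Q_{i-1}$. Since $\prod k_i=|Q|$, we have $r\le n$, and the numbers $a(X_i)$ of the $p$-steps sum to at most $n_p$. The noncentral chief factors of $G$ are exactly the $X_i$ of types A and N.

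**Lemma 1.** *The minimal number $d(G)$ of generators of $G$ is at most $2n+1$. For every $B\trianglelefteq G$, the group $[B,G]$ is the normal closure of at most $n$ elements.*

*Proof.* Lift a generating set of $\bar G$ containing $\zeta$. In type A add an element of $Y\setminus Y_0$. In type N add two elements generating a simple factor of $X$. The resulting subgroup supplements $Z(G)$, so it is normal. It contains $\zeta$, so it is $G$. Induction gives the first claim.

The group $[B,G]$ is the normal closure of the elements $[b,\zeta]$, $b\in B$. Factoring out a nontrivial one identifies two conjugates of $\zeta$, and so replaces the class size by a proper divisor. This can happen at most $n$ times. ∎

Write $h^j=\dim H^j$ and $\hom=\dim\operatorname{Hom}$. For $B\trianglelefteq G$ we use the standard bounds
$$h^1(G,V)\le d(G)\dim V,\tag{2}$$
$$h^1(G,V)\le h^1(G/B,V^B)+\dim H^1(B,V)^G,\tag{3}$$
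$$h^2(G,V)\le h^2(G/B,V^B)+h^1(G/B,H^1(B,V))+\dim H^2(B,V)^G.\tag{4}$$
In characteristic $p$, if $B$ is an elementary abelian $p$-group acting trivially on $V$, then (4) gives
$$h^2(G,V)\le h^2(G/B,V)+h^1(G/B,B^*\otimes V)+\hom_G(B\oplus\Lambda^2B,V).\tag{5}$$
A normal $p'$-subgroup acting trivially does not change the cohomology.

## 3. The upper bounds in Theorem B

Throughout this section $Q$ is solvable, so $G=G(Q)$ is solvable.

**Lemma 2.** *A nontrivial simple $\mathbb F_pG$-module $A$ has $\dim A\le4a(A)$.*

*Proof.* Replace $G$ by its image in $GL(A)$. If $A$ is imprimitive, choose a system of blocks permuted primitively. A nonidentity element of a solvable primitive group moves at least half the points, so $\zeta$ moves at least half the blocks. A cycle of $c\ge2$ blocks contributes at least $c-1$ times the block dimension to $a(A)$. The bound follows.

If $A$ is primitive, nonidentity elements of abelian normal subgroups fix no nonzero vector. This settles the case of abelian $G$. Otherwise let $B$ be a minimal noncentral normal subgroup, so that $B'$ is central. Choose $b\in B$ with $c=[b,\zeta]\ne1$. Either $c\in Z(B)$, or $[c,b']\neq1$ for some $b'\in B$. In both cases $Z(B)$ contains a nonidentity product of at most four conjugates of $\zeta^{\pm1}$. Hence $\dim A\le4a(A)$. ∎

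Gaschütz's formula (see [AG]) says that for a simple module $A$ of a finite solvable group, $h^1(G,A)$ is $\dim\operatorname{End}_GA$ times the number of complemented chief factors isomorphic to $A$. Call a type A step *split* if $E$ splits over $X$. For nontrivial $A$, the formula counts the split steps with $X\cong A$. In particular $h^1(G,A)\le n$.

It follows that every $p$-step has $\dim Z\le n$ and $|Y|\le p^{6n}$. So $G'$ has composition length $O(n^2)$ and order at most $N^{6n}$. Moreover $h^2(G,\mathbb F_p)=O(n^2)$: starting from the cyclic group $G/G'$, each central chief factor adds at most $2$ in (5), and each noncentral one adds at most $2n$.

Call a type A step *live* if $Z\ne0$, and *cheap* if it is live or split. Call the tower *exceptional* if some step has $X=\mathbb F_2^2$ with $G$ inducing $GL_2(2)$ on it. Fix $p$ and put
$$v=\sum_{\text{cheap $p$-steps}}a(X_i),\qquad 
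\kappa=\begin{cases}1/3&p\text{ odd},\\ 1/6&p=2,\text{ exceptional tower},\\ 1/16&p=2,\text{ otherwise}.\end{cases}$$

**Proposition 3.**

(a) *If $A$ is a nontrivial simple $\mathbb F_pG$-module, then $h^2(G,A)\le(\kappa v^3+O(n^2))\,a(A)$.*

(b) *If $0\to\mathbb F_p\to A\to A_0\to0$ is a nonsplit extension with $A_0$ nontrivial and simple, then $h^2(G,A)=O(n^2\dim A)$.*

*Proof.* We treat both cases together. In both, $h^1(G,A)\le n+1$.

**Step 1: reduction to the live steps.** Let $j$ be least such that $A$ is a $G_j$-module. We claim that $h^2(G_j,A)=O(n^2\dim A)$. This is clear for $j=0$. For $j>0$, the proper submodule $A^{K_j}$ is $0$ or $\mathbb F_p$. The group $K_j$ has a presentation with $O(n)$ generators and $O(n^2)$ relations. So the claim follows from (2), (4) and the bound on $h^2(G_{j-1},\mathbb F_p)$.

For $i>j$, the group $K_i$ acts trivially on $A$, and we apply (5). The type C kernels and the groups $Y'$ together have at most $n$ composition factors. All are central, and each adds at most $n+2$. For the module $U$ of a $p$-step, cyclicity gives
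$$\hom_G(U\oplus\Lambda^2U,A)\le\dim A+\hom_G(U,U^*\otimes A)=O(n\dim A).$$

It remains to bound $h^1(\Gamma,U^*\otimes A)$, where $\Gamma=G_{i-1}$. Put $V=S^*\otimes A$. By Lemma 2, errors of size $O(n\dim V)$ sum over the steps to $O(n^2\dim A)$. If the step is not live, then $U=S$, and by (2) the whole term is such an error.

**Step 2: a live step.** Let $C=C_\Gamma(S)\cap C_\Gamma(A)$. For a $\Gamma/C$-module $R$, let $D(R)\subseteq\operatorname{Hom}_\Gamma(C,R)$ be the image of $H^1(\Gamma,R)$ under restriction. Let $\mathcal T(S,A)$ be the space of tensors $\sum_u\phi_u\otimes\psi_u\in D(S^*)\otimes D(A)$ such that
$$\sum_u\big(\phi_u(c)\otimes\psi_u(c')-\phi_u(c')\otimes\psi_u(c)\big)\in (S^*\otimes A)^\Gamma\quad\text{for all }c,c'\in C.\tag{6}$$
We claim that
$$h^1(\Gamma,U^*\otimes A)\le\dim\mathcal T(S,A)+O(n\dim V).\tag{7}$$

By the Pálfy–Wolf theorem [MW], a solvable irreducible subgroup of $GL_d(p)$ has order at most $p^{3d}$. In case (b), the elements acting trivially on $A_0$ induce on $A$ a subgroup of $\operatorname{Hom}(A_0,\mathbb F_p)$. Hence $\log_p|\Gamma/C|=O(\dim V)$. By Gaschütz's formula, $h^1(\Gamma/C,S^*)$ and $h^1(\Gamma/C,A)$ are $O(\dim V)$.

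Let $z_1,z_2,\dots$ be a basis of $Z_1=[U,C]\le Z$. An element $c\in C$ acts on $U$ as $1+\sum_u\phi_u(c)\otimes z_u$. Up to sign, the $\phi_u$ are restrictions of classes in the image of $Z^*\hookrightarrow H^1(\Gamma,S^*)$. They are linearly independent by the definition of $Z_1$. The annihilator of $Z_1$ embeds in $H^1(\Gamma/C,S^*)$, so $\dim Z/Z_1=O(\dim V)$.

Let $f:\Gamma\to\operatorname{Hom}(U,A)$ be a derivation. Put $\psi_u(c)=f(c)(z_u)$, so that $\psi_u\in D(A)$. For $c,c'\in C$ the derivation rule reads
$$f(cc')=f(c)+f(c')-\sum_u\phi_u(c)\otimes\psi_u(c').$$
The derived group $C'$ acts trivially on $U$ and on $A$. So $f|_{C'}$ is a $\Gamma$-homomorphism, and $f(cc'c^{-1}c'^{-1})$ is minus the sum in (6). In particular $f(C')\subseteq V$.

By Lemma 1, requiring $f$ to vanish on $[C',\Gamma]$ imposes at most $n\dim V$ linear conditions. Under these conditions $f(C')\subseteq V^\Gamma$, so $\sum\phi_u\otimes\psi_u\in\mathcal T(S,A)$.

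If this tensor is zero, then every $\psi_u$ is zero. The image of $f$ in $Z^*\otimes H^1(\Gamma,A)$ then lies in a fixed subspace of dimension at most
$$n\,h^1(\Gamma/C,A)+(n+1)\dim Z/Z_1=O(n\dim V).$$
Finally, the kernel of $H^1(\Gamma,U^*\otimes A)\to Z^*\otimes H^1(\Gamma,A)$ has dimension at most $h^1(\Gamma,V)=O(n\dim V)$. This proves (7).

**Step 3: solving (6).** The construction of $\mathcal T$ commutes with direct sums and with extension of scalars to $\Bbbk$. Let $\Sigma$ be a constituent of $S$. In case (a), let $R$ be a constituent of $A$. In case (b), let $R=A\otimes\Bbbk$, whose only simple submodule is trivial. Note that $(\Sigma^*\otimes R)^\Gamma=\operatorname{Hom}_\Gamma(\Sigma,R)$ has dimension at most one.

Set aside the case where $\Sigma\cong R$ is one-dimensional. In all other cases, $(\Sigma^*\otimes R)^\Gamma$ contains no subspace $\Sigma^*\otimes w$ with $w\neq0$.

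Write an element of $\mathcal T(\Sigma,R)$ as $\sum\phi_u\otimes\psi_u$, where now $\phi_1,\dots,\phi_m$ is a basis of $D(\Sigma^*)$. All these maps extend linearly to $P=\Bbbk\otimes_{\mathbb Z}C/C'$, and (6) holds on $P$. By Schur's lemma, $(\phi_u):P\to(\Sigma^*)^m$ is onto.

Taking $c'$ in its kernel, (6) shows that $\Sigma^*\otimes\psi_u(c')$ consists of invariants, so $\psi_u(c')=0$. Hence each $\psi_u$ factors through $(\Sigma^*)^m$. In case (b) this forces $\psi_u=0$, which **proves (b)**.

In case (a), the tensor is zero unless $R\cong\Sigma^*$, and then it has the form $\sum t_{uw}\phi_u\otimes\phi_w$. Condition (6) gives
$$t_{uw}\,\xi\otimes\eta-t_{wu}\,\eta\otimes\xi\in(R\otimes R)^\Gamma\qquad(\xi,\eta\in R).$$
A nonzero $\xi\otimes\xi$ is invariant only in the case set aside. So $t$ is symmetric. If $t\ne0$, all tensors $\xi\otimes\eta-\eta\otimes\xi$ are invariant. Then either $\dim R=1$, or $\dim R=2$ and $\Lambda^2R$ is trivial.

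Let $x$ and $y$ be the numbers of cheap steps before step $i$ having $R$ and $R^*$, respectively, as a constituent. Gaschütz's formula gives $h^1(\Gamma,R)\le x$ and $h^1(\Gamma,R^*)\le y$. So the only nonzero contributions are as follows.

| Module $R$ | Bound for $\dim\mathcal T(\Sigma,R)$ | $F(x,y)$ |
|---|---|---|
| $\dim R=1$, $R\cong R^*$ | $x^2$ if $\Sigma\cong R$ | $x^3/3$ |
| $\dim R=1$, $R\not\cong R^*$ | $xy$ if $\Sigma\cong R$; $\binom{x+1}2$ if $\Sigma\cong R^*$ | $y\binom{x+1}2$ |
| $\dim R=2$, $\Lambda^2R$ trivial | $\binom{x+1}2$ if $\Sigma\cong R\cong R^*$ | $x^3/6$ |

**Step 4: summation.** Live steps are cheap. So a live step with constituent $R$ increases $x$ by one, and a live step with constituent $R^*$ increases $y$ by one. In each row, the contribution of a step is at most the resulting increase in $F$. The total is therefore at most the final value of $F$. The final values of $x$ and $y$ are at most $v/a(A)$.

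If $a(A)\ge2$, then $F\le v^3/16+O(n^2)$ in every row.

If $a(A)=1$, then $A$ is absolutely simple. In the second row this gives $x+y\le v$, so $F\le v^3/3+O(n^2)$ in every row. If moreover $p=2$, only the third row can occur, and $\zeta$ is a transvection on $A=\mathbb F_2^2$. Then $G$ induces $GL_2(2)$, so $F\le v^3/6$, and $F=0$ unless the tower is exceptional.

Since $A$ has at most $a(A)$ constituents and $\dim A\le 4a(A)$, part (a) follows. ∎

**The count.** Fix the type, the numbers $k_i$ and $a(X_i)$, and the cheapness of every step. There are $N^{O(n)}$ ways to do so. Given $\bar Q$, we count the possibilities for $Q$.

Consider a $p$-step with $a=a(S)$. By Lemmas 1 and 2, there are $p^{O(na^2)}\le k^{O(n^2)}$ choices of the module $S$. Next choose the class of $E$ in $H^2(\bar G,S)$.

* If the step is split, there is one choice.
* If it is live, let $W$ be the quotient of $U$ by a hyperplane of $Z$. This is a nonsplit extension of $S$ by $\mathbb F_p$, and there are at most $|H^1(\bar G,S^*)|\le p^n$ such extensions. The class of $E$ lifts to $H^2(\bar G,U)$, as the group $G/Y'$ shows. So it lies in the image of $H^2(\bar G,W)$. By Proposition 3(b), there are $k^{O(n^2)}$ choices.
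* If it is not cheap, Proposition 3(a) leaves at most $p^{\kappa v^3a}k^{O(n^2)}$ choices.

There are at most $|S|\le k^4$ choices for the lift of $\zeta$.

In both types A and C, the subgroup $H\cap E'$ has index $k$ in a known subgroup of $E'$, namely the stabilizer of the base point of $\bar Q$. A solvable group has at most as many maximal subgroups as elements [Wa], and $|E'|\le N^{6n}$. Over the whole tower we pass to a maximal subgroup at most $n$ times. So the stabilizers contribute a factor $N^{O(n^2)}$.

The number of quandles is therefore at most
$$N^{O(n^2)}\prod_p p^{\kappa v^3(n_p-v)}\le N^{O(n^2)}\prod_p p^{\frac{27}{256}\kappa n_p^4},$$
where $\kappa$ and $v$ depend on $p$. For $\kappa=\frac13,\frac16,\frac1{16}$, the coefficient is $\frac9{256},\frac9{512},\frac{27}{4096}$ respectively.

It remains to show that an exceptional tower forces $3\mid N$ and $Q$ to be non-latin. At an exceptional step $\zeta$ acts on $X$ as a transvection. This has three conjugates, so $3\mid N$. For $s\in X\setminus C_X(\zeta)$, the elements $\zeta$ and $s\zeta s^{-1}$ of $E$ are distinct and commute. So the conjugation quandle $\zeta^E$ is not latin. It is a homomorphic image of $Q$, so $Q$ is not latin.

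Together with Stein's theorem, this proves the upper bounds in Theorem B.

## 4. The lower bounds

A connected quandle of order $N$ has at most $N^n$ congruences. Indeed, the classes of a congruence have equal size, so each congruence is generated by at most $n$ pairs $(e,x)$.

### Latin quandles

Let $(F,\lambda)$ be $(\mathbb F_p,-1)$ with $p$ odd, or $(\mathbb F_4,\omega)$ with $\omega$ of order 3. Let a bar denote the identity of $\mathbb F_p$ or the nontrivial automorphism of $\mathbb F_4$. Thus $\lambda\bar\lambda=1$.

Put $V=F^v$ and $W=F^w$. Consider the $|W|^{v^2(v+1)/2}$ maps
$$B(x,z)=\sum_{i}\sum_{j\le l}\bar x_iz_jz_l\,b_{ijl},\qquad b_{ijl}\in W.$$
Define $Q_B=V\times W$ by
$$(x,s)*(y,t)=\big((1-\lambda)x+\lambda y,\ (1-\lambda)s+\lambda t+B(x,y-x)\big).$$
This is an idempotent quasigroup, and it is involutory when $\lambda=-1$. Self-distributivity over the points $x,\,x+u,\,x+u'$ is the identity
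$$B(x,(1-\lambda)u+\lambda u')+\lambda B(x+u,u'-u)=(1-\lambda)B(x,u)+\lambda B(x,u')+\lambda^2B(x+\lambda u,u'-u).$$
The terms $B(u,u'-u)$ cancel because $\lambda^2\bar\lambda=\lambda$. What remains, for $\beta=B(x,\cdot)$, is
$$\beta((1-\lambda)u+\lambda u')=(1-\lambda)\beta(u)+\lambda\beta(u')-\lambda(1-\lambda)\beta(u'-u).$$
This holds for every homogeneous quadratic map. So $Q_B$ is a latin quandle.

Mark the origin and the $v+w$ standard basis vectors. They generate $Q_B$, because the subquandle they generate contains the fibre over $0$ and projects onto $V$.

An isomorphism $Q_B\to Q_{B'}$ fixing the marked points therefore commutes with the projection to $V$ and fixes the fibre over $0$ pointwise. Applying it to the products $(x,0)*(0,t)$ shows that it has the form $(x,s)\mapsto(x,s+g(x))$. Then $B_0=B'-B$ satisfies
$$B_0(\cdot,z)=\partial_zg,\qquad \partial_z=[\lambda z]-(1-\lambda)-\lambda[z]\in F[V],$$
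where the group algebra acts on functions by translation.

* Let $F=\mathbb F_p$, and let $I$ be the augmentation ideal. The elements $\partial_z=[-z]([z]-1)^2$ span $I^2/I^3$, so they generate the nilpotent ideal $I^2$. Each $\partial_zg$ is additive, hence killed by $I^2$. So $I^4g=0$, which leaves at most $|W|^{\binom{v+3}3}$ possibilities for $B_0$.
* Let $F=\mathbb F_4$. Then $\partial_{z'}\partial_zg$ is the constant $(\bar\lambda-\lambda)B_0(z',z)$. So $B_0$ is symmetric, hence semilinear in both variables. This leaves at most $|W|^{v^2}$ possibilities.

A given quandle can be marked in at most $|Q_B|^{v+w+1}$ ways. Writing $|Q_B|=p^m$, we obtain at least $p^{v^3w/3-O(m^3)}$ isomorphism classes in the first case and $2^{v^3w-O(m^3)}$ in the second. Taking $v=3w+O(1)$ gives $p^{c_pm^4-O(m^3)}$ in both. This covers every $m$ for odd $p$, and even $m$ for $p=2$.

### Solvable quandles of order $3\cdot2^m$

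We use a variant of Griess's code loops. Let $V=\mathbb F_2^v$ and $W=\mathbb F_2^w$ with $v+w=m$, and let $\alpha:V^3\to W$ be alternating trilinear. Define a loop $L$ on $V\times W$ by
$$(x,s)(y,t)=\Big(x+y,\ s+t+\sum_{i<j}x_ix_j\,\alpha(e_i,e_j,y)\Big).$$
The subgroup $W$ is central, and direct expansion shows that the associator is $\alpha$. For $a,b,c$ lying over $x,y,z$, the products $((ab)a)c$ and $a(b(ac))$ differ by $\alpha(x+y,x,z)+\alpha(x,y,x+z)=0$. So $L$ is a Moufang loop.

Form the design with points $\{1,2,3\}\times L$ and lines $\{(1,a),(2,b),(3,c)\}$ for $(ab)c=1$. By Bol's theorem (see [Ha]), the Moufang law implies that each point $P$ has a unique automorphism $\tau_P$ of the design that fixes $P$ and swaps the other two points of every line through $P$. By uniqueness, $P*P'=\tau_P(P')$ defines a quandle. It is connected, since any two points with different first coordinates are swapped by some $\tau_P$.

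Multiplying two points of a line by the same element of $W$ gives another line. It follows that each $\tau_P$ commutes with the action of $W$ on points. So the inner group acts on the set $\{1,2,3\}\times V$ of $W$-orbits with abelian kernel. The image lies in $V\wr S_3$. Hence the quandle is solvable.

The quandle, its partition into three classes and the three points $(i,1)$ determine $L$ up to isomorphism, since the lines are the triples $\{P,P',P*P'\}$ with $P,P'$ in different classes. Marking the $m$ basis elements then determines $\alpha$. The partition is a congruence, so each isomorphism class arises from only $2^{O(m^2)}$ maps $\alpha$. Taking $v=3w+O(1)$, we obtain
$$2^{\binom v3w-O(m^2)}=2^{\frac9{512}m^4-O(m^3)}$$
isomorphism classes.

### Completion of Theorem B

Take direct products of these examples, one for each prime. For odd $n_2\ge3$, use an example of order $2^{n_2-3}$ together with an affine latin quandle on $\mathbb F_8$. For $q_{\rm sol}(N)$ with $3\mid N$, use examples of orders $3\cdot2^{n_2}$ and $3^{n_3-1}$ instead.

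Products preserve being connected, solvable, latin and involutory. There are $O(n)$ factors, and each is a quotient of the product. So a given product arises from at most $N^{O(n^2)}$ tuples of factors. This gives the lower bounds.

The statement on Bruck loops follows from the Kikkawa–Robinson correspondence between Bruck loops of odd order and involutory latin quandles (see [SV]). Theorem B is proved. ∎

Taking $N$ to be a power of 3 gives the lower bound in Theorem A.

## 5. The upper bound in Theorem A

Now $n=\lceil\log_2N\rceil$, and $G$ denotes any quotient of a group $G(Q)$ with $|Q|$ dividing $N$. The new difficulty is that $G'$ can be very large: the transpositions of $S_m$ form a quandle of order only $\binom m2$.

We use the following known results.

* **(F1)** If $R$ is a faithful simple module for a finite group $\Gamma$, then $h^1(\Gamma,R)$ and $h^2(\Gamma,R)$ are $O(\dim R)$ [AG, GKKL]. For $j\le3$, the numbers $h^j(A_m,\Bbbk)$ and $h^j(S_m,\Bbbk)$ are bounded, by homological stability [Na, Hau].
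* **(F2)** A nonabelian simple group $T$ and its Schur multiplier are 2-generated. There are $k^{O(1)}$ groups $T$ with a proper subgroup of index at most $k$. For each of them, $\operatorname{Out}T$ and $\operatorname{Mult}T$ have order $k^{O(1)}$. Either $T$ is alternating or $|T|\le k^{O(\log k)}$. If $T$ is classical, its dimension is $O(\log k)$. See [AG] and [KL, Ch. 5].
* **(F3)** If a primitive group of degree $t$ does not contain $A_t$, and a nonidentity element moves $\mu$ points, then $t=O(\mu^2)$ [LS].
* **(F4)** Let $\Gamma\le GL_d(\Bbbk)$, $d>10$, be finite, irreducible, primitive and tensor-indecomposable. Suppose $0<\operatorname{rank}(g-1)<\sqrt d/2$ for some $g\in\Gamma$. Then, modulo scalars, $\Gamma$ is classical on its natural module, or is alternating or symmetric on the *heart* (the nontrivial composition factor) of its permutation module [GS].
* **(F5)** A finite group $H$ of chief length $r$ has at most $r^2j^{d(H)+O(1)}$ maximal subgroups of index $j$ [Lu].

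### Large actions

A *large action* is an action of $G$ on a set $\Omega$ of size $m\ge100n$ that induces $A_m$ or $S_m$. It satisfies $m\le N$, since $\zeta$ has at most $N$ conjugates. Inequivalent large actions give different noncentral chief factors, so there are at most $n$ of them. On their disjoint union, $G$ induces at least the product of the alternating groups. It therefore has boundedly many orbits on any product of boundedly many such sets.

Let $|G:H|\le N^4$. Since $\binom mn\ge100^n>2N^4$, the description of subgroups of small index in $A_m$ [DM, Thm 5.2A] applies. The image of $H$ preserves a set $\Delta$ with $|\Delta|<n$ and contains $\operatorname{Alt}(\Omega\setminus\Delta)$. In particular, $H$ contains an element $x_\Omega$ with at most $n+1$ cycles on $\Omega$. Taking $H=C_G(\zeta)$ shows that $\zeta$ moves fewer than $n$ points.

Call a simple $\Bbbk G$-module $A$ *admissible* if $1\le a(A)\le n$. The constituents of noncentral abelian chief factors are admissible.

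**Lemma 4.**

(a) *An admissible module $A$ is either* small, *meaning $\dim A=O(n\,a(A))$, or* large, *meaning that for some large action it is the heart or is induced from a module of dimension at most $a(A)$ for a point stabilizer.*

(b) *A nonabelian chief factor $X=T^t$ satisfying (1) has $t\le N^2$. Either it is* small, *meaning $|X|\le k^{O(n)}$, or for some large action it is $\operatorname{Alt}(\Omega)$ or a direct product of groups of order at most $k$ permuted like $\Omega$.*

*Proof.* (a) Put $a=a(A)$. Suppose $A$ is a direct sum of $t>1$ blocks of dimension $b$, permuted primitively. If $\zeta$ moves $\mu$ blocks, then $\mu\ge2$ and $\mu b\le2a$. By (F3), either the action on blocks is large, or $t=O(\mu^2+n)$ and $A$ is small.

Suppose $A=A_1\otimes A_2$ is a tensor product of projective representations of dimensions $d_1,d_2>1$. Then $\zeta$ is nonscalar on each factor. So $A_1$ is a sum of at most $d_1-1$ cyclic subspaces for $\zeta$, and $\dim A^\zeta\le(d_1-1)d_2$. Thus $a\ge d_2$, and likewise $a\ge d_1$. Hence $\dim A\le a^2$.

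In the remaining case, (F4) gives $\dim A=O(a^2)$ unless $A$ is one of the listed modules. A natural classical module has dimension $O(n)$ by (F2), because $\zeta$ does not centralize the classical group. A heart twisted by a linear character $\chi$ is small unless the action is large. In that case $\zeta$ fixes a subspace of the heart of dimension greater than $n$. So $\chi(\zeta)=1$, and $\chi$ is trivial.

(b) For $t=1$, use (1) and (F2). For $t>1$, write $X=X_0^{t_0}$ with the $t_0>1$ factors permuted primitively. If $\zeta$ moves $\mu$ of them, then $|X_0|^{\mu/2}\le k$ by (1). Now apply (F3) as in (a). The same estimate shows that $\zeta$ moves at most $n$ simple factors. Each simple factor is moved by some conjugate of $\zeta$, so $t\le nN\le N^2$. ∎

The heart is self-dual. It has generators $d_{\alpha\beta}$, for $\alpha\ne\beta$ in $\Omega$, with defining relations
$$d_{\alpha\beta}+d_{\beta\alpha}=0,\qquad d_{\alpha\beta}+d_{\beta\gamma}+d_{\gamma\alpha}=0,\qquad\text{and, if $p\mid m$,}\quad \sum_{\beta\ne\alpha} d_{\alpha\beta}=0.$$
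Hence every large module $A$ fits into an exact sequence $0\to A\to P_0\to P_1$. Here $P_0$ is induced from the stabilizer of at most two points, and $P_1$ is a sum of at most three modules induced from stabilizers of at most three points. All inducing modules have dimension at most $a(A)$.

Such a sequence gives $h^1(A)\le h^1(P_0)+h^0(P_1)$. Tensor these sequences and apply Shapiro's lemma. If $V=R\otimes A_1\otimes\dots\otimes A_j$ with $j\le3$, the $A_i$ large and $R$ arbitrary, we get
$$h^0(G,V)=O\Big(\dim R\prod a(A_i)\Big),\qquad h^1(G,V)=O\Big(\delta\dim R\prod a(A_i)\Big).\tag{8}$$
Here $\delta\ge1$ bounds the number of generators of pointwise stabilizers of at most $2j$ points in the actions involved.

We need two more elementary bounds. If $B$ is a $p'$-group or a central product of quasisimple groups, then every $B$-module $R$ satisfies
$$h^1(B,R)\le2\dim R.\tag{9}$$
In the second case, reduce to $R$ simple and nontrivial, and apply (2) and (3) to a component acting nontrivially. Next, simple $\Bbbk G$-modules satisfy
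$$h^0(G,R_1\otimes R_2\otimes R_3)\le\dim R_1,\tag{10}$$
since the left side is at most $\dim R_1\dim R_2/\dim R_3$, and the same holds with $R_2$ and $R_3$ interchanged.

**Lemma 5.** *Let $A$ be admissible and $a=a(A)$. Then $h^1(G,A)=O(na)$. If $A$ is faithful, then $h^2(G,A)=O((n+\delta)a)$, where $\delta$ bounds the number of generators of point stabilizers in large actions.*

*Proof.* There are at most $n$ noncentral chief factors, so $\hom_G(C_G(A),A)\le n$. By (3) we may assume that $A$ is faithful. For small $A$ use (F1). For the heart use (F1), Shapiro's lemma, and the long exact sequences relating the heart to the permutation and trivial modules.

Let $A=\operatorname{Ind}_{G_\omega}^GA_0$. If $G$ is faithful on $\Omega$, use Shapiro's lemma and (F1). Otherwise take a minimal normal subgroup $B$ acting trivially on $\Omega$. Then $A^B=0$. If $B$ is abelian, it is a $p'$-group and $H^*(G,A)=0$.

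If $B$ is nonabelian, every simple summand of $A_0|_B$ has no fixed points under some simple factor of $B$. So (4), (9) and (F1) give $h^j(B,A_0)=O(a)$ for $j=1,2$. The module $H^j(B,A)$ is induced from $H^j(B,A_0)$. Now (2)–(4) and Shapiro's lemma give $h^1(G,A)=O(a)$ and $h^2(G,A)=O(\delta a)$. ∎

By Lemma 5, a type A step has $\dim Z=O(n\,a(S))$. With (F2) and Section 2, it follows that $G'$ contains $O(n^2)$ central chief factors of $G$. The cyclic group $G/G'$ has at most $n$ factors of any given prime order.

**Lemma 6.** *If $|G:H|\le N^4$, then $d(H)=O(n^2)$, and $|C_X(H)|\le2^{O(n^2)}$ for every noncentral chief factor $X$. There are $2^{O(n^3)}$ such subgroups $H$.*

*Proof.* Intersecting $H$ with a chief series gives a subgroup $H_X$ of index at most $N^4$ in each chief factor $X$ within $G'$. To generate $H$, it suffices to take a generator modulo $H\cap G'$, the elements $x_\Omega$, and lifts of generators of each $H_X$ under the action of the $x_\Omega$.

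The central and small factors need $O(n^2)$ elements in all, and small factors have order $2^{O(n^2)}$. We show that each remaining factor needs $O(n\log k)$ elements, and we bound its centralizer.

If $X$ is abelian, it is generated by $(n+1)a(X)$ elements over $\mathbb F_p[x_\Omega]$. This ring is a quotient of a principal ideal domain. So the same number bounds the generators of any submodule, and the dimension of $C_X(x_\Omega)$.

If $X=\operatorname{Alt}(\Omega)$, then $H_X$ is an extension of an alternating group by a permutation group of degree less than $n$. It needs $O(n)$ generators, and $|C_X(H)|\le n!$.

Finally let $X=(T^b)^\Omega$ with $|T|^b\le k$. Then $|C_X(x_\Omega)|\le k^{n+1}$. We claim that a faithful transitive action of $T^j$ has degree at least $5^{j/2}$. The orbits of one factor have size between 5 and $|T|$. The product of the other factors that preserve all these orbits is semiregular on each, so it contains at most one factor. The claim follows by induction, applied to the action on the orbits.

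Thus $H_X$ contains all but at most $4n$ simple factors. Those it contains fall into at most $(n+1)b$ orbits of $x_\Omega$, each needing two generators. The remaining quotient has order at most $k^{4n}$.

This proves $d(H)=O(n^2)$. For the count, apply (F5) along a chain of maximal subgroups from $G$ to $H$. The chain has length at most $4n$, and $\log_2|G|\le N^{O(1)}$. ∎

**Lemma 7.** *Let $S$ and $A$ be admissible, with $s=a(S)$ and $a=a(A)$. Then*
$$h^1(G,S^*\otimes A)=O(n^2sa),\qquad h^2(G,A)=O(n^3a).$$

*Proof.* Put $V=S^*\otimes A$. If both modules are large, use (8) and Lemma 6. Otherwise, replacing $(S,A)$ by $(A^*,S^*)$ if necessary, we may assume that $S$ is small.

Let $C=C_G(S)\cap C_G(A)$. Summing over chief factors and using (10) gives $\hom_G(C,V)\le O(n^2)+n\dim S$. By (3) we may therefore assume $C=1$, so that $O_p(G)=1$.

Let $J=G$ if $A$ is small, and otherwise let $J$ be the kernel of its large action. If $J$ is central, it embeds in $\Bbbk^*\times\Bbbk^*$ and is 2-generated. The bound then follows from (2), or from (8) with $\delta=O(1)$.

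Otherwise choose a minimal noncentral normal subgroup $B\le J$. It is either nilpotent, hence a $p'$-group, or a central product of quasisimple groups. We bound the two terms of (3).

If $A$ is small, (9) gives $h^1(B,V)=O(n^2sa)$. If $A$ is large, then $H^1(B,V)$ is either $H^1(B,S^*)\otimes A$ or induced from $H^1(B,S^*\otimes A_0)$ with $\dim A_0\le a$. In both cases its $G$-invariants have dimension at most $2a\dim S$.

Suppose $V^B=\operatorname{Hom}_B(S,A)\ne0$. By Clifford's theorem, $S$ and $A$ have the same simple $B$-summands, and these occur in $A$ with a common multiplicity $\mu$. In particular $B$ is faithful on $A$. For $b\in B$ with $[b,\zeta]\ne1$, the rank of $[b,\zeta]-1$ on $A$ lies between $\mu$ and $2a$. Hence $\dim V^B\le2a\dim S$, and (2) gives $h^1(G/B,V^B)=O(n^2sa)$. This proves the first bound.

For the second, Lemmas 5 and 6 give $h^2(G/C_G(A),A)=O(n^2a)$. Add the chief factors $X$ inside $C_G(A)$ one at a time, using (4) and (5).

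* Each of the $O(n^2)$ central $p$-factors adds $O(na)$, by Lemma 5.
* A noncentral $p$-factor adds $O(n^2a(X)a)$. The $h^1$ term is covered by the first bound. The $\hom$ term is $O(n\,a(X)^2a)$, by (8) and (10).
* A nonabelian factor $T^t$ adds at most $\hom_H(\operatorname{Mult}T,A)$, where $H$ is the normalizer of one simple factor and has index $t\le N^2$. For small $A$ this is at most $2\dim A$. For large $A$ it is at most $2(n+1)a$, by restriction to $x_\Omega\in H$.

The total is $O(n^3a)$. ∎

**Proof of Theorem A.** Given $\bar Q$ and $k$, we count the triples $(E,H,\zeta)$. In type C, the group $E=\bar G$ is known.

In type A, a nonzero vector of $(\zeta-1)S$ has at most $Nk\le N^2$ images under $\bar G$. So $S$ is a composition factor of a transitive permutation module of degree at most $N^2$. By Lemma 6 there are $2^{O(n^3)}$ choices of $S$. By Lemma 7, each has at most $p^{O(n^3a(S))}\le k^{O(n^3)}$ extensions $E$.

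In type N, there are $N^{O(1)}$ choices of $T$ and $t$. Since $X$ has trivial centre, $E$ is determined by the homomorphism $\bar G\to\operatorname{Out}T\wr S_t$. Up to conjugacy, this is determined by a subgroup of index $t\le N^2$ and a homomorphism from that subgroup to $\operatorname{Out}T$. Lemma 6 and (F2) leave $2^{O(n^3)}$ choices.

In every type, Lemma 6 applied to $E$ leaves $2^{O(n^3)}$ choices of $H$. In types A and N, two lifts of $\zeta$ that centralize $H$ differ by an element of $C_X(H)$. So there are $2^{O(n^2)}$ choices of $\zeta$.

Each step therefore has $k^{O(n^3)}$ possibilities. Since $\prod k_i=N$, and there are $N^{O(n)}$ possible sequences $(k_i)$, we conclude that $q(N)\le N^{O(n^3)}=2^{O(n^4)}$. ∎
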